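\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\event}{\mathcal{E}}
\newcommand{\Select}{\textnormal{\textsc{Select}}}
\newcommand{\Ant}{\textnormal{\textsc{Anticipate}}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{Sharper Round--Cost Tradeoffs for Stochastic Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
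\maketitle

\begin{abstract}
In stochastic submodular cover, one probes independent random items, each at a cost, until their realizations bring a monotone submodular function to its maximum value $Q$. We study how much is lost, compared with the best fully adaptive algorithm, when only $r$ rounds of adaptivity are allowed. The best known upper bound on this gap is $O(Q^{1/r}\log Q)$, due to Ghuge, Gupta and Nagarajan. The best known lower bound is $\Omega(Q^{1/r}/r^3)$, due to Agarwal, Assadi and Khanna.

We give an efficient $r$-round algorithm with ratio $O(rQ^{1/r})$, which is optimal for every constant $r$. We then show that the gap is $O((Q^{1/r}+\log Q)\log(2r))$, and that it falls to $O(\log Q)$ after only $O(\log Q/\log\log Q)$ rounds.

For stochastic set cover on $n$ elements we determine the gap up to an absolute constant: it is $\Theta(n^{1/r}+\log n)$ for all $1\le r\le n^{1/3}$. The case $r=1$ completes the answer to a question of Goemans and Vondr\'ak. For general submodular functions, our bounds in the same range differ by a factor $O(\log\log Q)$ at most.
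\end{abstract}

\section{Introduction}

Submodular cover asks for a cheapest set on which a monotone submodular function attains its maximum $Q$. It contains set cover, and for integer-valued functions the greedy algorithm is an $O(\log Q)$-approximation~\cite{Wolsey}. In the stochastic version an item is a random variable, and its value is learned only after paying for it. A sensor, for instance, has to be installed before one knows what it covers.

An adaptive algorithm looks at each outcome before it chooses the next item. This may be far cheaper than following a fixed order: Goemans and Vondr\'ak~\cite{GV} showed that for stochastic set cover on $n$ elements the worst-case ratio lies between $\Omega(n)$ and $O(n^2)$, and left its order open. Adaptivity is also slow, which led Agarwal, Assadi and Khanna~\cite{AAK} to consider algorithms that choose an order only $r$ times. Their work and that of Ghuge, Gupta and Nagarajan~\cite{GGN} show that the resulting loss is $Q^{1/r}$ up to polylogarithmic factors.

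These factors are as large as the main term once $r$ approaches $\log Q/\log\log Q$. In particular, the known bounds do not tell how many rounds are needed to match the $O(\log Q)$ guarantee of adaptive greedy, or whether a constant ratio is possible with logarithmically many rounds. We answer both questions, and remove the logarithmic loss for constant $r$.

\subsection{Problem Statement}

There are $m$ \emph{items}. Item $i$ has an integer cost $c_i\in[C]$ and a random value $X_i$ in a finite ground set $E$; the values are independent and have known distributions. For $A\subseteq[m]$ let $X_A=\{X_i:i\in A\}$ and $c(A)=\sum_{i\in A}c_i$. We are given a monotone submodular function $f:2^E\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$ and $f(E)=Q$, and $f(X_{[m]})=Q$ holds for every realization. An algorithm \emph{probes} items, paying their costs and learning their values, until the probed set $A$ satisfies $f(X_A)=Q$.

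\begin{example}[\textbf{Stochastic Set Cover}]
Each $X_i$ is a random subset of a universe $U$ of $n$ elements, and $f$ is the size of the union. Here $Q=n$.
\end{example}

We compare three kinds of algorithms.
\begin{itemize}
\item \textbf{Adaptive:} each probe may depend on all earlier outcomes. We fix an optimal deterministic adaptive algorithm $\OPT$, write $c(\OPT)$ for its random cost, and put $\opt=\Ex[c(\OPT)]$.
\item \textbf{$r$-round adaptive}~\cite{GGN}: in each of at most $r$ rounds, the algorithm orders the unprobed items and probes them in that order until a stopping rule applies. The order may depend on earlier rounds. The stopping rule may depend on everything observed so far.
\item \textbf{$r$-round threshold}~\cite{AAK}: the special case in which a round stops when $f$ reaches a value fixed at the start of the round.
\end{itemize}
For $r=1$ the last two kinds are the non-adaptive algorithms. Randomization is allowed, but does not lower the best achievable expected cost, since one can fix the best coins.

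\paragraph{Adaptivity gap.} The \emph{ratio} of an algorithm is its expected cost divided by $\opt$. The \emph{$r$-round adaptivity gap} is the supremum, over instances with a given $Q$, of the best ratio of an $r$-round adaptive algorithm.

\subsection{Our Contributions}

The main theorem of~\cite{AAK} gives ratio $O(rQ^{1/r}\log Q\log(mC))$, and~\cite{GGN} improved this to $O(Q^{1/r}\log Q)$. Our main result improves on the latter for every $r=o(\log Q)$.

\begin{result}[\textbf{Main Result}]\label{res:main}
Every instance of stochastic submodular cover has, for every $r\ge1$:
\begin{enumerate}
\item[(a)] an $r$-round threshold algorithm with ratio $O(rQ^{1/r})$ and running time $\mathrm{poly}(m,C,Q)$;
\item[(b)] an $r$-round adaptive algorithm with ratio $O((Q^{1/r}+\log Q)\log(2r))$, and with ratio $O(\log Q)$ if $r\ge3\log Q/\log\log Q$.
\end{enumerate}
\end{result}

For coverage functions we remove the factor $\log(2r)$ and prove a matching lower bound.

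\begin{result}\label{res:sc}
For all $1\le r\le n^{1/3}$, the $r$-round adaptivity gap of stochastic set cover is $\Theta(n^{1/r}+\log n)$. The implied constants are absolute.
\end{result}

Thus the non-adaptive gap is $\Theta(n)$ for set cover and $\Theta(Q)$ in general. Moreover, $\Theta(\log Q/\log\log Q)$ rounds are necessary and sufficient for ratio $O(\log Q)$. Necessity was shown in~\cite{AAK}, while the bound of~\cite{GGN} needs $\Omega(\log Q)$ rounds. Further rounds, up to $Q^{1/3}$ of them, improve the worst-case ratio by only a constant factor, even with unlimited computation.

\begin{remark}
Two limitations should be noted. The upper bounds in Result~\ref{res:main}(b) and Result~\ref{res:sc} use general stopping rules and knowledge of $\OPT$; they bound the adaptivity gap, and we do not claim that they can be attained efficiently. Also, for general $f$ and $r<3\log Q/\log\log Q$, a factor $\log(2r)=O(\log\log Q)$ remains between our upper and lower bounds.
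\end{remark}

\subsection{Related Work}

With full adaptivity, an efficient $O(\log Q)$-approximation follows from Im, Nagarajan and van der Zwaan~\cite{INZ}. Hellerstein, Kletenik and Parthasarathy~\cite{HKP} proved the bound $1+\ln Q$ for the adaptive greedy algorithm of Golovin and Krause~\cite{GK}. Limited adaptivity has also been studied for adaptive submodular functions~\cite{EKM} and for stochastic knapsack~\cite{BT}.

The closest works are~\cite{AAK,GGN}, and we borrow from both. Theorem~\ref{thm:select} is a one-shot form of the selection primitive of~\cite{AAK}, and keeps its idea of charging sampled items to their own coverage. Our greedy algorithm is that of~\cite{GGN} with a different normalization of the score. Its analysis by two-sided bounds on the total score, and the restriction to outcomes on which $\OPT$ is likely to be cheap, follow~\cite{GGN,INZ}. Comparing an adaptive policy with independent copies of its items is familiar from stochastic submodular maximization~\cite{AN,GNS,BSZ}, and Claim~\ref{clm:decay} is a continuous-greedy calculation in the style of~\cite{CCPV}. Our hard instances keep the tree and canonical path of~\cite{AAK}, but use random sets in place of the algebraic set system of Chakrabarti and Wirth~\cite{CW}. The logarithmic lower bound is similar in spirit to Feige's partition systems~\cite{Feige}.

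\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the arguments. Section~\ref{sec:select} develops the sampling tool. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $g_S(T)=g(S\cup T)-g(S)$ and $x^+=\max(x,0)$. If $g$ is monotone submodular, then $g_S(T)$ is non-increasing in $S$ and subadditive in $T$. The symbol $\log$ has base $2$, and expressions with $\log\log Q$ presuppose $Q\ge4$.

\paragraph{States.} A \emph{state} $\sigma$ is a set of probed items together with their values. If $S$ is the set of these values, the \emph{residual function} is $g=f_S$ and the \emph{deficit} is $D(\sigma)=Q-f(S)$. Given any history of an algorithm that ends in $\sigma$, coins included, the unprobed items are independent and have their original distributions.

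In the analysis, $\OPT$ is run from scratch on the same realization as our algorithm. For a budget $B$, let $\OPT_B$ be $\OPT$ halted just before a probe that would take its cost above $B$. When $B$ is understood, $O$ denotes the set of items probed by $\OPT_B$, so $c(O)\le B$ always. As for any deterministic policy, the event $i\in O$ is determined by the values of the items other than $i$. Call $\sigma$ \emph{$B$-good} if $\Pr[c(\OPT)\le B\mid\sigma]\ge1/2$.

\begin{fact}\label{fact:good}
(i) If $\sigma$ is $B$-good, with residual function $g$ and deficit $D$, then every fixed $Y\subseteq E$ satisfies $\Ex[g_Y(X_O)\mid\sigma]\ge(D-g(Y))/2$.

(ii) An algorithm ever visits a state that is not $B$-good with probability at most $2\Pr[c(\OPT)>B]$.
\end{fact}
Part (i) holds because $g(X_O)=D$ whenever $c(\OPT)\le B$. For (ii), condition on the history at the first such visit.

\paragraph{Independent sampling.} For $L\subseteq[m]$ and $y\in[0,1]^L$, we write $A\sim y$ when $A$ contains each $i\in L$ with probability $y_i$, independently of everything else. Let $g$ be monotone submodular with $g(\emptyset)=0$ and $g(E)=D$, and put $G(y)=\Ex[g(X_A)]$. The derivative $\partial_iG(y)=\Ex[g_{X_{A\setminus\{i\}}}(X_i)]$ is non-negative and non-increasing in $y$. Hence $s\mapsto G(sy)$ is concave, and
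\begin{equation}\label{eq:concave}
y\cdot\nabla G(y)\le D,\qquad y\cdot\nabla G(y)\le2\bigl(D-G(y/2)\bigr).
\end{equation}
If $Y$ is a copy of $X_A$ that is independent of $X_i$, submodularity also gives
\begin{equation}\label{eq:copy}
\Ex[g_Y(X_i)]\le\partial_iG(y).
\end{equation}

We use the following standard properties of negative association.

\begin{fact}[\cite{JP,DR}]\label{fact:na}
A family of $0/1$ variables whose sum is always at most one is negatively associated, and so is a union of independent negatively associated families. If $\psi_1,\dots,\psi_t$ are non-negative non-increasing functions of disjoint parts of a negatively associated family, then $\Ex[\prod_\ell\psi_\ell]\le\prod_\ell\Ex[\psi_\ell]$.
\end{fact}

\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bounds on the Adaptivity Gap}

Suppose each item is probed with $b$ times the probability that $\OPT$ probes it, capped at one; call this sampling at \emph{rate} $b$. We show that it reduces the expected deficit by a factor $\Omega(b)$, with no logarithmic loss. A greedy ordering inherits this guarantee if gains are divided by the $3/2$-th power of the current deficit. Taking $b\approx Q^{1/r}$ in each round gives ratio $O(rQ^{1/r})$.

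To save the factor $r$, we must avoid paying rate $b$ for all of $\OPT$ in every round. Call an item \emph{heavy} if, given the current state, $\OPT$ uses it with probability at least about $1/b$. The part of the deficit that $\OPT$ covers with the other, \emph{light}, items decays exponentially in the sampling rate, so a logarithmic rate takes care of it. We therefore measure progress mainly by the part covered by heavy items. Each round probes all heavy items, and applies rate $b$ only to those items of $\OPT$ that \emph{will be heavy in the next round}. An item plays each of these two roles at most once, so their total cost over all rounds is $O(b)\cdot\opt$.

Which items become heavy depends on the sample itself. We define the sample by a fixed point, and must then show that items do not become heavy just when the sample has failed to replace them. For coverage functions a coupling does this at constant loss. For general functions we split the sample into $O(\log r)$ layers, which is the source of the extra factor.

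\subsection{Lower Bounds on the Adaptivity Gap}

In both hard instances, $\OPT$ follows a random path down a tree, and an algorithm with few rounds cannot follow all of it. Each element chooses a random subtree, which makes the items off the path behave like independent random sets. With sparse subtrees, replacing the last item of the path takes $\Omega(rn^{1/r})$ items, against $r+1$ for the whole path. With dense subtrees, the path is a cheap partition of the universe, while an algorithm that misses it pays a coupon-collector factor $\Omega(\log n)$.

\section{The Non-Adaptive Sampling Step}\label{sec:select}

Suppose a round began in state $\sigma$, a set $P$ of further items has already been placed in its ordering, and the round will continue past $P$ only on an event $\event$. We extend the ordering as follows.

\algbox{$\Select(\sigma,P,\event,B,b)$. Return a set $R$ that contains each item $i$ outside $\sigma$ and $P$ independently with probability $\min\{1,\ b\cdot\Pr[i\in O\mid\sigma,\event]\}$.}

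\begin{theorem}\label{thm:select}
Let $\sigma$ have residual function $g$ and deficit $D$. Let $\event$ be determined by the values of the items in $P$, with $\Pr[\event\mid\sigma]>0$. For every $b>0$, the set $R$ satisfies
\[
\Ex[c(R)]\le bB\qquad\text{and}\qquad\Ex\bigl[g_{X_{P\cup R}}(X_O)\bigm|\sigma,\event\bigr]\le2D/b.
\]
\end{theorem}

The difficulty is that $O$ depends on the values of the sampled items. The next lemma bounds the price of removing this dependence.

\subsection{A Resampling Lemma}

Let the items in $L$ be independent of one another and of the items outside $L$, whose joint distribution may be arbitrary. Let $w_i=\Pr[i\in O]$ for $i\in L$, and let $A\sim y\in[0,1]^L$. Define $X'_i$ to be a fresh independent copy of $X_i$ if $i\in O\cap L$, and $X'_i=X_i$ if $i\in L\setminus O$. Put $Z=X_A$ and $Z'=X'_A$. The \emph{transcript} is the sequence of items probed by $\OPT_B$, with their values.

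\begin{lemma}\label{lem:resample}
The set $Z'$ is distributed as $Z$ and is independent of the transcript. Every random set $T\subseteq O\cap L$, however it depends on $A$ and the values, satisfies
\begin{equation}\label{eq:resample}
\Ex[g_Z(X_T)]\le\Ex[g_{Z'}(X_T)]+\sum_{i\in L}w_iy_i\,\partial_iG(y).
\end{equation}
In particular,
\begin{equation}\label{eq:all}
\Ex[g_Z(X_{O\cap L})]\le2\,w\cdot\nabla G(y).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on a transcript fixes the values of the items in it and leaves the other items of $L$ independent with their original distributions. So, given any transcript, $(A,(X'_i)_{i\in L})$ has the unconditional distribution of $(A,(X_i)_{i\in L})$. This proves the first assertion.

Since $Z\subseteq Z'\cup X_{A\cap O}$, monotonicity and submodularity give
\[
g(Z\cup X_T)\le g(Z')+g_{Z'}(X_T)+\sum_{i\in A\cap O}g_{X'_{A\setminus\{i\}}}(X_i).
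\]
Given $i\in O$, the value $X_i$ is part of the transcript and has its original distribution. By the independence just shown, item $i$ contributes $w_iy_i\partial_iG(y)$ to the expectation of the sum. Taking expectations and subtracting $\Ex[g(Z)]=\Ex[g(Z')]$ gives~\eqref{eq:resample}.

For $T=O\cap L$, subadditivity and~\eqref{eq:copy} give $\Ex[g_{Z'}(X_T)]\le w\cdot\nabla G(y)$. Since $y_i\le1$, inequality~\eqref{eq:all} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:select}}

Condition on $\sigma$ and $\event$, and let $w_i=\Pr[i\in O]$. The cost bound follows from $c(O)\le B$. Let $L$ consist of the items outside $\sigma$ and $P$ with $bw_i<1$, and let $y=bw$ on $L$, so that $R\cap L\sim y$. The conditioning does not affect the items of $L$. Every item outside $L$ belongs to $\sigma$, $P$ or $R$. Therefore~\eqref{eq:all} and~\eqref{eq:concave} give
\[
\Ex[g_{X_{P\cup R}}(X_O)]\le\Ex[g_{X_{R\cap L}}(X_{O\cap L})]\le\frac2b\,y\cdot\nabla G(y)\le\frac{2D}{b}.\tag*{\qedsymbol}
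\]

\section{Algorithms with Few Rounds of Adaptivity}\label{sec:upper}

The following theorems give Result~\ref{res:main} and the upper bound in Result~\ref{res:sc}.

\begin{theorem}\label{thm:greedy}
For every $r\ge1$, stochastic submodular cover has an $r$-round threshold algorithm with ratio $O(rQ^{1/r})$. Given a value oracle for $f$ and samples of the items, it can be implemented in randomized time $\mathrm{poly}(m,C,Q)$.
\end{theorem}

\begin{theorem}\label{thm:general}
For every $r\ge1$, stochastic submodular cover has an $r$-round adaptive algorithm with ratio $O((Q^{1/r}+\log Q)\log(2r))$. If $r\ge3\log Q/\log\log Q$, it has one with ratio $O(\log Q)$.
\end{theorem}

\begin{theorem}\label{thm:cover}
For every $r\ge1$, stochastic set cover has an $r$-round adaptive algorithm with ratio $O(n^{1/r}+\log n)$.
\end{theorem}

\paragraph{Overview.} Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy}. The other two theorems share one algorithm, described in Sections~\ref{sec:ant} and~\ref{sec:epochs}. Its analysis needs a potential function, which we construct for general $f$ in Section~\ref{sec:potgen} and for set cover in Section~\ref{sec:potsc}.

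\subsection{The Greedy Algorithm}\label{sec:greedy}

We first design one round. Fix $\delta\in(0,1]$ and let $d(P)=1-f(X_P)/Q$. For $i\notin P$ define
\[
\mathrm{score}(i,P)=\frac1{c_i}\,\Ex\left[\one[d(P)\ge\delta]\cdot\frac{d(P)-d(P\cup\{i\})}{d(P)^{3/2}}\right],
\]
where the bracket is zero if $d(P)<\delta$. The score in~\cite{GGN} has exponent $1$ in place of $3/2$.

\algbox{$\textsc{Greedy}(\delta)$. Starting from the empty list $P$, repeatedly append an item $i\notin P$ that maximizes $\mathrm{score}(i,P)$. Then probe the items in this order until the deficit is below $\delta Q$.}

\begin{lemma}\label{lem:greedy}
The expected cost of $\textnormal{\textsc{Greedy}}(\delta)$ is $O(\opt/\delta)$.
\end{lemma}

Number the items in the order of the list. Let $P_j=\{1,\dots,j-1\}$ and $s_j=\mathrm{score}(j,P_j)$. Item $j$ is probed with probability $p_j=\Pr[d(P_j)\ge\delta]$, which is non-increasing in $j$.

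\begin{claim}\label{clm:up}
For every $j$ we have $\sum_{i\ge j}c_is_i\le3p_j/\sqrt\delta$.
\end{claim}
\begin{proof}
If $d\ge\delta$ and $0\le d'\le d$, then $(d-d')/d^{3/2}\le\int_{d'}^d\max(x,\delta)^{-3/2}\,\mathrm{d}x$. So on each realization the terms add up to at most $\int_0^1\max(x,\delta)^{-3/2}\,\mathrm{d}x\le3/\sqrt\delta$. All of them vanish if $d(P_j)<\delta$.
\end{proof}

\begin{claim}\label{clm:low}
If $p_j>0$ and $\Pr[c(\OPT)>B]\le p_j/4$, then $s_j\ge p_j\sqrt\delta/(768B)$.
\end{claim}
\begin{proof}
Write $P=P_j$. By Fact~\ref{fact:good}(ii), with probability at least $p_j/2$ the state after probing $P$ is $B$-good and has $d(P)\ge\delta$. Split this event according to the number $x=2^\ell\delta$, $\ell\ge0$, for which $x\le d(P)<2x$. Since $\sum_{\ell\ge0}2^{-\ell/2}<4$, one part $\event$ has probability at least $(p_j/8)\sqrt{\delta/x}$.

Fact~\ref{fact:good}(i) gives $\Ex[f_{X_P}(X_O)\mid\event]\ge xQ/2$. Apply Theorem~\ref{thm:select} to the empty state, with $b=8/x$. Since $f_{X_P}(X_O)\le f_{X_P}(X_R)+f_{X_{P\cup R}}(X_O)$, we obtain
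\[
\Ex[f_{X_P}(X_R)\mid\event]\ge xQ/4,\qquad\Ex[c(R)]\le8B/x.
\]
By subadditivity, some $i\notin P$ has $\Ex[d(P)-d(P\cup\{i\})\mid\event]/c_i\ge x^2/(32B)$. Its score is at least
\[
\frac{p_j}8\sqrt{\frac\delta x}\cdot\frac{x^2}{32B}\cdot(2x)^{-3/2}\ge\frac{p_j\sqrt\delta}{768B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
For $a\ge0$ let $I_a=\{j:2^{-a-1}<p_j\le2^{-a}\}$, and let $B_a$ be the least $B$ with $\Pr[c(\OPT)>B]\le2^{-a-3}$. The two claims give
\[
c(I_a)\cdot\frac{2^{-a-1}\sqrt\delta}{768B_a}\le\sum_{j\in I_a}c_js_j\le\frac{3\cdot2^{-a}}{\sqrt\delta},
\]
so $c(I_a)=O(B_a/\delta)$. The expected cost is thus $\sum_jp_jc_j=O(1/\delta)\sum_a2^{-a}B_a$. Integrating the upper quantile function of $c(\OPT)$ over the intervals $(2^{-a-4},2^{-a-3}]$ gives $\opt\ge\sum_a2^{-a-4}B_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
While the deficit is positive, run a round of $\textsc{Greedy}(Q^{-1/r})$ on the residual instance. After $r$ rounds the deficit is below $1$, hence zero. The optimum of the residual instance in state $\sigma$ is at most $\Ex[c(\OPT)\mid\sigma]$, since one can simulate $\OPT$ and reuse known values. By Lemma~\ref{lem:greedy}, each round has expected cost $O(Q^{1/r})\cdot\opt$.

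As in~\cite{GGN}, the scores can be estimated by sampling. They are expectations of variables in $[0,\sqrt Q]$. While $p_j\ge1/(mC)$, Claim~\ref{clm:low} with $B=mC$ shows that the best score is at least $1/\mathrm{poly}(m,C,Q)$. By Hoeffding's inequality, polynomially many samples ensure, except with probability $1/(mC)$, that every such step picks an item with at least half the best score. This loses a factor $2$ in Claim~\ref{clm:low}. The remaining steps and the exceptional event add at most $2$ to the expected cost of the round, and $\opt\ge1$.
\end{proof}

\subsection{The \Ant{} Subroutine}\label{sec:ant}

Let $\mu=200\,Q^{1/r}$. The parameters $b\ge\mu$, $\tau\ge0$ and $\eta\in(0,1]$ will be chosen later. Put
\[
\theta=\frac1{b+\mu+\tau},\qquad\eta_a=\max(2^{1-a},\eta),\qquad\beta_a=\mu\eta_a+\tau\qquad(a\ge1).
\]
Fix a budget $B$. For an item $i$ that is unprobed in $\sigma$, let $w_i(\sigma)=\Pr[i\in O\mid\sigma]$. The set of \emph{heavy} items is $H(\sigma)=\{i\text{ unprobed in }\sigma:w_i(\sigma)\ge\theta\}$.

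\algbox{$\Ant(\sigma,B,\beta)$, for $\tau\le\beta\le\mu+\tau$.
\begin{enumerate}
\item Let $H=H(\sigma)$, let $L$ be the set of all other unprobed items, and let $w=(w_i(\sigma))_{i\in L}$.
\item For $y\in[0,1]^L$, let $\sigma'$ be the random state obtained from $\sigma$ by probing $H\cup A$ with $A\sim y$. Put $T=O\cap H(\sigma')$ and $u_i(y)=\Pr[i\in T\mid\sigma]$ for $i\in L$.
\item Choose $y$ with $y=b\,u(y)+\beta w$, draw $A\sim y$, and return $H\cup A$.
\end{enumerate}}

Such a vector $y$ exists. Indeed, $u_i(y)$ is a polynomial in $y$ and $0\le u_i(y)\le w_i<\theta$. So $y\mapsto b\,u(y)+\beta w$ is a continuous map of $[0,1]^L$ into $[0,1)^L$, and Brouwer's theorem applies. We write $u=u(y)$ for the value at the fixed point. Note that $T\subseteq L\setminus A$. From the definitions,
\begin{equation}\label{eq:batch}
\Ex[c(H\cup A)\mid\sigma]\le\theta^{-1}\,\Ex[c(O\cap H(\sigma))\mid\sigma]+b\,\Ex[c(O\cap H(\sigma'))\mid\sigma]+\beta B.
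\end{equation}

\begin{definition}\label{def:pot}
A \emph{potential} for budget $B$ is a function $h$ on states, with $0\le h(\sigma)\le D(\sigma)$, that has the following property. If $\sigma$ is $B$-good, $a\ge1$, and $\sigma'$ results from probing $\Ant(\sigma,B,\beta_{a+1})$, then
\[
\Ex\Bigl[\bigl(h(\sigma')+\eta_{a+1}D(\sigma')\bigr)\one[\sigma'\text{ is $B$-good}]\Bigm|\sigma\Bigr]\le\frac{28}\mu\bigl(h(\sigma)+\eta_aD(\sigma)\bigr).
\]
\end{definition}

\subsection{The Amortized $r$-Round Algorithm}\label{sec:epochs}

Let $Q_k=Q^{1-k/r}$. The algorithm goes through \emph{epochs} $s=0,1,\dots$, where epoch $s$ uses the budget $B=2^s$. An epoch is a sequence of \emph{batches}, at most one per round. Epoch $0$ starts in round $1$.

\algbox{\textbf{Choosing a batch.}
\begin{itemize}
\item Batch $1$ of an epoch is $\Select(\sigma,P,\event,B,\mu)$. Here $\sigma$ is the state at the start of the current round, $P$ is the union of the earlier batches of this round, and $\event$ is the event that each of them ended in a failure.
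\item Batch $a\ge2$ opens a round. It is $\Ant(\sigma,B,\beta_a)$, where $\sigma$ is the current state.
\end{itemize}
\textbf{After probing a batch in round $k$.}
\begin{enumerate}
\item If the deficit is zero, halt.
\item Otherwise, if the state is $B$-good and the deficit is below $Q_k$, end the round. The epoch continues in round $k+1$.
\item Otherwise the epoch \emph{fails}, and the next epoch starts within round $k$.
\end{enumerate}}

No batch is computed from values seen in its own round. Hence all batches of a round can be drawn when it starts, continuing as long as $\event$ has positive probability, and concatenated into one ordering, with any other items placed last. Steps 1--3 are then a stopping rule. Round $k$ starts with deficit at most $Q_{k-1}$. Since $Q_r=1$, round $r$ can end only by halting.

\begin{lemma}\label{lem:epochs}
If a potential exists for every budget, this algorithm has ratio $O(b+r\mu\eta+r\tau)$.
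\end{lemma}

\begin{proof}
Consider an epoch with budget $B$ that starts in round $k$. Condition on the history before that round, on the coins of the earlier batches of the round, and on $\event$. Let $\sigma_a$ be the state after batch $a$ of the epoch, if that batch is run.

\emph{Cost of the epoch.} Batch $1$ has expected cost at most $\mu B$. The sets $H(\sigma_1),H(\sigma_2),\dots$ are disjoint, because batch $a+1$ probes all of $H(\sigma_a)$. Thus $\sum_ac(O\cap H(\sigma_a))\le B$ on every run. Summing~\eqref{eq:batch} bounds the expected cost of the epoch by
\[
\Bigl(\mu+\theta^{-1}+b+\sum_{a=2}^r\beta_a\Bigr)B=O(b+r\mu\eta+r\tau)\cdot B.
\]

\emph{Probability of failure.} Let $\Phi_a=h(\sigma_a)+\eta_aD(\sigma_a)$ if batch $a$ is run and $\sigma_a$ is $B$-good, and let $\Phi_a=0$ otherwise. Fact~\ref{fact:good}(i) and Theorem~\ref{thm:select} give $\Ex[D(\sigma_1)\one[\sigma_1\text{ is $B$-good}]]\le4Q_{k-1}/\mu$. So $\Ex[\Phi_1]\le8Q_{k-1}/\mu$, and Definition~\ref{def:pot} gives
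\[
\Ex[\Phi_a]\le(28/\mu)^aQ_{k-1}=(28/200)^aQ_{k-1+a}.
\]
Batch $a$ lies in round $k-1+a$. If it ends in a failure at a $B$-good state, then $\Phi_a\ge2^{1-a}Q_{k-1+a}$. By Markov's inequality, such a failure occurs with probability at most $\sum_{a\ge1}2^{a-1}(28/200)^a<1/4$.

\emph{Summing over epochs.} Let $q_s$ be the unconditional probability that epoch $s$ starts. The last bound and Fact~\ref{fact:good}(ii) give
\[
q_0=1,\qquad q_{s+1}\le q_s/4+2\Pr[c(\OPT)>2^s].
\]
Since $\sum_s2^s\Pr[c(\OPT)>2^s]\le2\,\opt$, it follows that $\sum_s2^sq_s\le2+16\,\opt=O(\opt)$. In particular the algorithm halts almost surely. Multiplying by the cost per epoch proves the lemma.
\end{proof}

\subsection{A Potential for Submodular Functions}\label{sec:potgen}

For a state $\sigma$ with residual function $g$, define
\[
h(\sigma)=\Ex\bigl[g(X_{O\cap H(\sigma)})\bigm|\sigma\bigr].
\]

\begin{lemma}\label{lem:potgen}
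This function is a potential if, for some integer $t\ge2$,
\[
2^{-t}b\le\mu\eta,\qquad\exp(-\tau/4)\le\eta,\qquad b\ge t\mu\cdot\max\Bigl\{1,\frac{\exp(-\tau/(4t))}\eta\Bigr\}.
\]
\end{lemma}

Fix a $B$-good state $\sigma$ and condition on it throughout. Write $h=h(\sigma)$, $D=D(\sigma)$ and $\beta=\beta_{a+1}$. We use the notation of \Ant{} and of Lemma~\ref{lem:resample}. The first claim expresses the exponential decay of whatever the light items can cover.

\begin{claim}\label{clm:decay}
If $z\in[0,1]^L$ and $z\ge\gamma w$ with $\gamma\ge0$, then $z\cdot\nabla G(z)\le4\bigl(h+D\exp(-\gamma/4)\bigr)$.
\end{claim}
\begin{proof}
Let $\Delta(s)=D-G(sw)$ for $0\le s\le\gamma$. By Fact~\ref{fact:good}(i) and submodularity, every fixed $Y\subseteq E$ satisfies
\[
\tfrac12(D-g(Y))\le\Ex[g_Y(X_O)]\le h+\sum_{i\in L}w_i\,\Ex[g_Y(X_i)].
\]
Average over $Y$ distributed as the set of values of a sample drawn according to $sw$. By~\eqref{eq:copy}, we get $\Delta(s)/2\le h-\Delta'(s)$. Hence $\Delta(s)\le2h+D\exp(-s/2)$. Finally,~\eqref{eq:concave} and monotonicity give $z\cdot\nabla G(z)\le2\Delta(\gamma/2)$.
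\end{proof}

The second claim limits how strongly the set $T$ can correlate with a poor sample.

\begin{claim}\label{clm:layers}
For every $i\in L$, we have $\Ex[\one[i\in T]\,g_{Z'}(X_i)]\le2(u_i+2^{-t}w_i)\,\partial_iG(y/t)$.
\end{claim}
\begin{proof}
Give each item an independent uniform color in $[t]$, and let $Z_\ell$ be the set of values $X'_j$ of the items $j\in A$ with color $\ell$. Each $Z_\ell$ is distributed as the set of values of a sample drawn according to $y/t$. For fixed $x\in E$ put $\rho(x)=\Ex[g_{Z_1}(x)]$. By~\eqref{eq:copy}, $\Ex[\rho(X_i)]\le\partial_iG(y/t)$.

Consider the indicators of the events ``$j\in A$, $X'_j=x'$, and $j$ has color $\ell$''. At most one equals $1$ for each $j$, and different items are independent, so these indicators are negatively associated. The quantity $g_{Z_\ell}(x)$ is a non-increasing function of those with color $\ell$, and $g_{Z'}(x)\le\min_\ell g_{Z_\ell}(x)$. Fact~\ref{fact:na} and Markov's inequality give $\Pr[g_{Z'}(x)>s\rho(x)]\le s^{-t}$ for $s>0$. Integrating over $s\ge2$,
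\[
\Ex\bigl[(g_{Z'}(x)-2\rho(x))^+\bigr]\le2^{1-t}\rho(x).
\]
Since $T\subseteq O$,
\[
\one[i\in T]\,g_{Z'}(X_i)\le2\cdot\one[i\in T]\,\rho(X_i)+\one[i\in O]\,\bigl(g_{Z'}(X_i)-2\rho(X_i)\bigr)^+.
\]
The event $i\in T$ requires $i\notin A$, and is determined by $A$ and the values of the other items. So the first term has expectation $2u_i\Ex[\rho(X_i)]$. Since $Z'$ is independent of the transcript, the second has expectation at most $2^{1-t}w_i\Ex[\rho(X_i)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potgen}]
We have $\Ex[h(\sigma')]=\Ex[g_{X_{H\cup A}}(X_T)]\le\Ex[g_Z(X_T)]$. The first hypothesis gives $2^{-t}b\le\beta$, so $u_i+2^{-t}w_i\le y_i/b$. Also $w_i\le\theta\le1/b$, $\nabla G(y)\le\nabla G(y/t)$ and $y\ge\tau w$. Applying~\eqref{eq:resample} and Claim~\ref{clm:layers}, and then Claim~\ref{clm:decay} with $z=y/t$, gives
\[
\Ex[h(\sigma')]\le\frac3b\,y\cdot\nabla G(y/t)\le\frac{12t}b\bigl(h+D\exp(-\tau/(4t))\bigr)\le\frac{12}\mu(h+\eta D).
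\]
Next use Fact~\ref{fact:good}(i) at $\sigma'$, inequality~\eqref{eq:all}, the bound $y\ge\beta w$, and Claim~\ref{clm:decay} with $z=y$:
\[
\Ex\bigl[D(\sigma')\one[\sigma'\text{ is $B$-good}]\bigr]\le2\,\Ex[g_Z(X_{O\cap L})]\le\frac4\beta\,y\cdot\nabla G(y)\le\frac{16}\beta(h+\eta D).
\]
Since $\eta_{a+1}/\beta\le1/\mu$ and $\eta\le\eta_a$, the two bounds together give Definition~\ref{def:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $r=1$ is in Theorem~\ref{thm:greedy}. Let $r_0=\lceil3\log Q/\log\log Q\rceil$, and note that $r_0\log r_0=O(\log Q)$.

For $2\le r<r_0$, let $t=O(\log r)$ be the least integer $t\ge2$ with $2^t\ge tr$. Take $\eta=1/r$, $b=t\mu$ and $\tau=4t\ln r$. The hypotheses of Lemma~\ref{lem:potgen} hold, and Lemma~\ref{lem:epochs} gives ratio
\[
O(Q^{1/r}\log r+r\log^2r)=O\bigl((Q^{1/r}+\log Q)\log r\bigr).
\]

For $r\ge r_0$, use only $r_0$ rounds, so that $\mu=O(\log^{1/3}Q)$. Let $t=O(\log\mu)$ be the least integer $t\ge2$ with $2^t\ge t\mu^2$. Take $\eta=1/\mu$, $b=t\mu^2$ and $\tau=4\ln\mu$. The hypotheses hold again, and the ratio is $O(\mu^2\log\mu+r_0\log\mu)=O(\log Q)$.
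\end{proof}

\subsection{A Potential for Set Cover}\label{sec:potsc}

For set cover we can treat the elements separately. Fix $B$ and an element $e$, and let $p_j=\Pr[e\in X_j]$. Let $O^e$ consist of the items probed by $\OPT_B$ up to and including the first one that covers $e$; if none does, $O^e=O$. For an item $j$ unprobed in $\sigma$, let $w^e_j(\sigma)=\Pr[j\in O^e\mid\sigma]\le w_j(\sigma)$. If $e$ is uncovered in $\sigma$, then $w_j^e(\sigma)p_j$ is the conditional probability that $j$ is the first item of $\OPT_B$ to cover $e$. In that case put
\[
\phi_e(\sigma)=\sum_{j\text{ unprobed}}\bigl(w_j^e(\sigma)-\theta\bigr)^+p_j,
\]
and put $\phi_e(\sigma)=0$ if $e$ is covered. Call $e$ \emph{hard} in $\sigma$ if $\phi_e(\sigma)\ge1/4$.

\begin{lemma}\label{lem:potsc}
For $b=\mu$, $\eta=1/r$ and $\tau=4\ln(r\mu)$, the number of hard elements is a potential.
\end{lemma}

Again condition on a $B$-good state $\sigma$ and use the notation of \Ant{}, with $\beta=\beta_{a+1}$. The main step is the following claim, which takes the place of Claim~\ref{clm:layers}.

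\begin{claim}\label{clm:coupling}
If $e$ is uncovered in $\sigma$, then $\Ex[\phi_e(\sigma')]\le1/b$.
\end{claim}
\begin{proof}
Call $j\in L$ a \emph{hit} if $j\in A$ and $e\in X_j$. Items are hits independently, with probabilities $y_jp_j<1$. Put $K=\sum_{j\in L}y_jp_j$. There is no hit with probability at most $\exp(-K)$.

We generate the sample and the realization in two steps. First draw $(A^-,X^-)$ from the distribution of $(A,X)$ conditioned on there being no hit. Then draw an independent set $V$ that contains each $j\in L$ independently with probability $y_jp_j$. Let $A=A^-\cup V$. For $j\notin V$ let $X_j=X_j^-$, and for $j\in V$ draw $X_j$ afresh, conditioned on containing $e$. Checking one item at a time, $(A,X)$ has the correct distribution, and $V$ is its set of hits. Let $\sigma^-$ be the state reached by probing $H\cup A^-$ under $X^-$. A hit covers $e$, so
\begin{equation}\label{eq:nohit}
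\Ex[\phi_e(\sigma')]\le\exp(-K)\,\Ex[\phi_e(\sigma^-)].
\end{equation}

The runs of $\OPT_B$ on $X^-$ and on $X$ choose the same items up to and including the first item of $V$. Let $\mathcal M$ be the event that $O^e(X^-)$ meets $V$. On this event $O(X)$ contains a hit, so
\[
\Pr[\mathcal M]\le\sum_{j\in L}w_jy_jp_j\le\theta K.
\]

Now condition on the data $\mathcal D=(\sigma^-,V,(X_j)_{j\in V})$, which determine $\sigma'$, and suppose $e$ is uncovered in $\sigma^-$. The values $X_j^-$ of the items unprobed in $\sigma^-$ are still independent with their original distributions, since an item outside the sample is never a hit. Thus $X^-$ is distributed as a realization given $\sigma^-$, and $X$ as a realization given $\sigma'$.

For $j$ unprobed in $\sigma^-$, write $w_j^e(\sigma^-)=\alpha_j+\alpha'_j$. Here $\alpha_j$ is the conditional probability that $j\in O^e(X^-)$ and that this run meets no item of $V$ up to and including $j$. Then $\alpha_j=0$ for $j\in V$, and $\alpha_j\le w_j(\sigma')$ for $j\notin V$. The event counted by $\alpha'_j$ does not depend on $X_j^-$. Intersecting it with $\{e\in X^-_j\}$ gives, as $j$ varies, disjoint subevents of $\mathcal M$. So $\sum_j\alpha'_jp_j\le\Pr[\mathcal M\mid\mathcal D]$. Using $(\alpha_j+\alpha_j'-\theta)^+\le(\alpha_j-\theta)^++\alpha'_j$, we get
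\[
\phi_e(\sigma^-)\le\sum_{j\in H(\sigma')}w_j(\sigma')p_j+\Pr[\mathcal M\mid\mathcal D].
\]
This also holds when $e$ is covered in $\sigma^-$. Take expectations, and use $u\le y/b$ and $\theta\le1/b$:
\[
\Ex[\phi_e(\sigma^-)]\le\sum_{j\in L}u_jp_j+\theta K\le2K/b.
\]
By~\eqref{eq:nohit}, $\Ex[\phi_e(\sigma')]\le2K\exp(-K)/b\le1/b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potsc}]
We bound the contribution of each element $e$ that is uncovered in $\sigma$ to the left side of Definition~\ref{def:pot}.

Suppose $e$ is hard in $\sigma$. By Claim~\ref{clm:coupling} and Markov's inequality, it is hard in $\sigma'$ with probability at most $4/b$. Let $g$ be the $0/1$ submodular function that records whether $e$ is covered. If $\sigma'$ is $B$-good and leaves $e$ uncovered, then $X_{O\cap L}$ covers $e$ with conditional probability at least $1/2$. By~\eqref{eq:all}, \eqref{eq:concave} and $y\ge\beta w$, such a state has probability at most $2\,\Ex[g_Z(X_{O\cap L})]\le4/\beta$. So $e$ contributes at most $4/b+4\eta_{a+1}/\beta\le8/\mu$.

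Suppose $e$ is not hard in $\sigma$. Since $\sigma$ is $B$-good, $\sum_jw_j^e(\sigma)p_j\ge1/2$, and therefore $\sum_j\min(w_j(\sigma),\theta)p_j\ge1/4$. The batch contains each unprobed item $j$ independently with probability at least $\tau\min(w_j(\sigma),\theta)$. So $e$ stays uncovered with probability at most $\exp(-\tau/4)=\eta/\mu$, and it contributes at most $2\eta_a/\mu$.

Summing over the elements gives at most $(8/\mu)(h(\sigma)+\eta_aD(\sigma))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Lemmas~\ref{lem:potsc} and~\ref{lem:epochs} give ratio $O(\mu+r\log(r\mu))=O(n^{1/r}+\log n+r\log(2r))$. For $r\le\lceil3\log n/\log\log n\rceil$ the last term is $O(\log n)$. For larger $r$, apply Theorem~\ref{thm:general}.
\end{proof}

\section{Lower Bounds for Algorithms with $r$ Rounds}\label{sec:lower}

The next theorem completes Result~\ref{res:sc}.

\begin{theorem}\label{thm:lower}
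For all $n$ and $1\le r\le n^{1/3}$, there is an instance of stochastic set cover on $n$ elements on which every $r$-round adaptive algorithm has ratio $\Omega(n^{1/r}+\log n)$.
\end{theorem}

\paragraph{Overview.} We prove the two terms separately, with two choices of parameters in one family. In each case we first fix the sets by the probabilistic method, and then show that an algorithm with a small budget is unlikely to finish. We may assume that the algorithm is deterministic.

\subsection*{Hard Instances from Random Subtrees}

\algbox{\textbf{Family $\mathcal T(J,d,p)$.} Take the complete $d$-ary tree with root at depth $0$ and leaves at depth $J$. Every element of $U$ declares every edge \emph{open} with probability $p$, all independently. Let $U_v$ be the set of elements for which the path from the root to $v$ is open. These sets are fixed once and are part of the instance. There is one item for each node $v$.
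\begin{itemize}
\item An internal node $v$ picks a uniformly random child $u$ and realizes to $U_v\setminus U_u$.
\item A leaf $v$ always realizes to $U_v$.
\end{itemize}}

Following the picked children from the root gives the \emph{canonical path} $v_0,\dots,v_J$. Its items cover $U$, so every realization is feasible. An adaptive algorithm covers $U$ with one item of each depth: it starts at the root and always moves to a child consistent with the set it has just seen. In the lower bounds we tell the $r$-round algorithm which child each probed item picked, which can only help it.

\subsection*{The Polynomial Term}

\begin{lemma}\label{lem:poly}
For all $n$ and $r$, there is an instance with unit costs on which every $r$-round adaptive algorithm has ratio $\Omega(n^{1/r})$.
\end{lemma}

Let $N=\lfloor n^{1/r}/4096\rfloor$. We may assume $N\ge2$, since every ratio is at least $1$. Take $J=r$, $p=1/N$, $K=rN$ and $d=12rK$. Then $\opt\le r+1$. For a node $v$ of depth $r-1$, a \emph{side node} of $v$ is a node that is not on the path from the root to $v$, but whose parent is. The children of $v$ are among its side nodes.

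\begin{claim}\label{clm:side}
The sets can be fixed so that, for every $v$ of depth $r-1$ and every set $W$ of at most $2K$ side nodes of $v$, fewer than $3K$ children $u$ of $v$ satisfy $U_u\subseteq\bigcup_{x\in W}U_x$.
\end{claim}
\begin{proof}
A violation yields a set $Y$ of $K$ children of $v$, disjoint from $W$, with $\bigcup_{u\in Y}U_u\subseteq\bigcup_{x\in W}U_x$. Fix $(v,W,Y)$. An element refutes this inclusion if the path to $v$ is open, all edges into $W$ are closed, and some edge into $Y$ is open. This has probability at least
\[
N^{1-r}(1-1/N)^{2K}\bigl(1-(1-1/N)^K\bigr)\ge\tfrac12N^{1-r}16^{-r}.
\]
Since $n\ge(4096N)^r$, the inclusion holds with probability at most $\exp(-256^rN/2)\le\exp(-32r^3N)$. The number of triples is at most $d^{r-1}2^{rd}2^d\le2^{2rd}=2^{24r^3N}$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Halt the algorithm after $K$ probes. Let $\Lambda_k$ be the set of the first $K$ items in the ordering of round $k$, or the empty set if that round is not reached. Call round $k$ \emph{lucky} if $\Lambda_k$ meets the subtree rooted at $v_k$.

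If no round before $k$ is lucky, then $v_{k-1}$ is unprobed when round $k$ starts. Given the history at that moment and $v_0,\dots,v_{k-1}$, the set $\Lambda_k$ is fixed and $v_k$ is a uniform child of $v_{k-1}$. Hence some round before $r$ is lucky with probability at most $(r-1)K/d$.

Suppose none is, and condition on the history before round $r$ and on $v_0,\dots,v_{r-1}$. All probes of the algorithm lie in a fixed set of at most $2K$ items, namely the earlier probes and $\Lambda_r$. The items $v_0,\dots,v_{r-1}$ realize to sets disjoint from $U_{v_r}$. Every other item lies in the subtree of a side node $x$ of $v_{r-1}$ and realizes to a subset of $U_x$. By Claim~\ref{clm:side}, the algorithm covers $U_{v_r}$ with probability less than $3K/d$.

So $K$ probes suffice with probability at most $(r+2)K/d\le1/4$. The ratio is therefore at least $3K/(4(r+1))\ge3N/8$.
\end{proof}

\subsection*{The Logarithmic Term}

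\begin{lemma}\label{lem:log}
For $r\le n^{1/3}$, there is an instance on which every $r$-round adaptive algorithm has ratio $\Omega(\log n)$.
\end{lemma}

We may assume that $n$ is large. Put
\[
\varepsilon=\frac1{2r},\quad p=1-\varepsilon,\quad\nu=n^{1/5},\quad K=\frac{\ln\nu}{4\varepsilon},\quad M=\lceil K\nu\rceil,\quad d=8M^2,
\]
and let $J=O(r\log n)$ be the least integer with $p^J\le1/\nu$. An internal node of depth $j$ costs $p^j>1/\nu$, and a leaf costs $1/\varepsilon$. (Multiplying by $\nu$ and rounding up makes the costs integers, and changes ratios by a factor of at most $2$.) Then $\opt\le2/\varepsilon$, and a budget of $K$ buys at most $M$ items.

The \emph{outcome} of a run consists of the probed leaves and the set $F$ of edges picked by the probed internal nodes. An edge has the cost of its upper endpoint. Call an outcome \emph{shallow} if every path from the root to a leaf contains at most $r$ edges of $F$.

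\begin{claim}\label{clm:shallow}
The sets can be fixed so that no shallow outcome of cost at most $K$ covers $U$.
\end{claim}
\begin{proof}
Fix such an outcome and an element $e$. For a node $v$, let $F_v$ be the part of $F$ in the subtree of $v$, and let $\kappa(v)$ be the cost of $F_v$ divided by $p^{\mathrm{depth}(v)}$. Let $q(v)$ be the probability, given $e\in U_v$, that no edge of $F_v$ covers $e$. We show by induction from the leaves that, if every downward path from $v$ has at most $\ell$ edges of $F$, then
\begin{equation}\label{eq:survive}
q(v)\ge\exp\bigl(-\varepsilon p^{-\ell}\kappa(v)\bigr).
\end{equation}
At a leaf both sides are $1$. At an internal node, $\kappa(v)=\sum_u(\one[vu\in F]+p\kappa(u))$, where $u$ runs over the children, and $q(v)$ is a product with one factor per child. If $vu\notin F$, the weighted AM--GM inequality bounds the factor by
\[
\varepsilon+pq(u)\ge q(u)^p\ge\exp\bigl(-\varepsilon p^{-\ell}\cdot p\kappa(u)\bigr).
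\]
If $vu\in F$, then $\ell\ge1$ and the hypothesis holds at $u$ with $\ell-1$. Since $p\ge\exp(-\varepsilon/p)$, the factor is
\[
pq(u)\ge\exp\bigl(-\varepsilon/p-\varepsilon p^{1-\ell}\kappa(u)\bigr)\ge\exp\bigl(-\varepsilon p^{-\ell}(1+p\kappa(u))\bigr).
\]
This proves~\eqref{eq:survive}.

As $p^r\ge1/2$, the edges of $F$ miss $e$ with probability at least $\exp(-2\varepsilon K)=\nu^{-1/2}$. The outcome has at most $(\ln\nu)/4$ leaves, and each covers $e$ with probability at most $1/\nu$. So $e$ is uncovered with probability at least $\nu^{-1/2}/2$, and the outcome covers $U$ with probability at most $\exp(-n^{9/10}/2)$.

There are at most $(4d^J)^M$ outcomes of cost at most $K$. The logarithm of this number is $O(r^2n^{1/5}\log^3n)=o(n^{9/10})$, so a union bound applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Halt the algorithm before its cost exceeds $K$. When it probes an internal node, consider the items probed in earlier rounds together with the first $M$ items of the current ordering. There are at most $2M$ of these, so the subtree of the picked child contains one of them with probability at most $2M/d$. With probability at least $1-2M^2/d=3/4$, this happens at no probe.

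In that case, whenever two edges of $F$ lie on a common downward path, the lower one was obtained in a strictly later round. The outcome is then shallow, and by Claim~\ref{clm:shallow} it does not cover $U$. The ratio is therefore at least $(3K/4)/(2/\varepsilon)=\frac3{32}\ln\nu$.
\end{proof}

Theorem~\ref{thm:lower} follows by taking whichever of Lemmas~\ref{lem:poly} and~\ref{lem:log} gives the larger bound.

\end{document}
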